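\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Prb}[Thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathscr{Z}}\newcommand{\B}{\mathscr{B}}
\newcommand{\fop}{f_{\mathsf{op}}}
\newcommand{\ls}{\lesssim}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\spc}{sp}\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}\DeclareMathOperator{\IM}{Im}

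\begin{document}

\title[Functional calculus for commuting matrices]{Continuity and smoothness of functional calculus for commuting diagonalizable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every function $f\colon\Omega\to\C$, where $\Omega\subset\C^d$, induces a map $\fop$ on the commuting $d$-tuples of diagonalizable $k\times k$ matrices with joint spectrum in $\Omega$. For $d=1$, Niemiec determined when $\fop$ is continuous. We do this for all $d$ and all $\Omega$. If $\Omega$ is a smooth CR submanifold and $k\ge3$, then $\fop$ is continuous iff $f$ is a CR function of class $C^{k-2,1}$. For such $\Omega$ and all $k\ge2$, $r\ge0$, we show that $\fop$ is of class $C^r$ iff $f$ is a CR function of class $C^{k(r+1)-1}$. We also give a necessary and sufficient condition for $\fop$ to be of class $C^{r,\omega}$, with no restriction on the modulus of continuity $\omega$.
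\end{abstract}
\subjclass[2020]{Primary 47A60; Secondary 47A13, 32V10, 26B35.}
\keywords{Commuting matrices; functional calculus; CR function; divided difference; Whitney extension.}
\maketitle

\section{Introduction}

Applying a function to self-adjoint matrices of a fixed size costs little smoothness, even for commuting tuples; see \cite{bic} and the references there. For matrices which are merely diagonalizable, continuity is already a strong requirement. Niemiec \cite[Theorem~4.3]{nie} proved that a function $f$ on a set $\Omega\subset\C$ acts continuously on diagonalizable $k\times k$ matrices iff its divided differences of order $k-1$ are locally bounded. For $k\ge3$ this means that $f$ is holomorphic when $\Omega$ is open, and that $f\in C^{k-2,1}$ when $\Omega$ is an interval \cite[Theorem~1.2]{nie}. This criterion has since been used in preserver problems \cite{cgt,chi}.

The calculus makes sense in any number of variables. For $\Omega\subset\C^d$, let $\D_k(\Omega)$ consist of the tuples $X=(X_1,\dots,X_d)$ of the form
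\[X_j=G\Diag(z^1_j,\dots,z^k_j)G^{-1},\qquad z^1,\dots,z^k\in\Omega,\quad G\in GL_k(\C).\]
For $f\colon\Omega\to\C$ put $\fop(X)=f[X]=G\Diag(f(z^1),\dots,f(z^k))G^{-1}$.

\begin{Prb}
Given $\Omega\subset\C^d$ and $k\ge2$, for which $f$ is $\fop$ continuous on $\D_k(\Omega)$? For which $f$ does it have a prescribed order of smoothness?
\end{Prb}

We answer the first question for all sets and the second for all smooth CR submanifolds. For a set $S\subset\Omega$ of at most $k$ points, let $\|f\|_S$ be the least Euclidean norm of the coefficients of a polynomial in $z_1,\dots,z_d$ of degree less than $k$ which equals $f$ on $S$. Explicitly, $\|f\|_S^2=u^*\Gamma^{-1}u$, where $u=(f(z))_{z\in S}$ and $\Gamma=[\sum_{|\alpha|<k}z^\alpha\bar w^\alpha]_{z,w\in S}$.

\begin{Thm}\label{thm:any}
For $k\ge2$, any $\Omega\subset\C^d$ and any $f\colon\Omega\to\C$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
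\item for each $a\in\Omega$, $\fop$ is bounded on a neighbourhood of $aI$ in $\D_k(\Omega)$;
\item $\fop$ is continuous on $\D_k(\Omega)$;
\item $\|f[X]-f[X^0]\|=O(\|X-X^0\|)$ as $X\to X^0$, for each $X^0\in\D_k(\Omega)$;
\item each $a\in\Omega$ has a neighbourhood $U$ such that $\|f\|_S$ is bounded over all $S\subset U\cap\Omega$ with at most $k$ points.
\end{enumerate}
\end{Thm}

By a \emph{CR submanifold} we mean an embedded real $C^\infty$ submanifold $\Omega\subset\C^d$ of positive dimension, without boundary, whose tangent spaces $T_a$ have complex parts $H_a=T_a\cap iT_a$ of constant dimension. A $C^1$ function $f$ is \emph{CR} if each $df_a$ is complex linear on $H_a$. Open subsets of $\R^d$ (where the CR condition is void), open subsets of $\C^d$ (where it means holomorphy), smooth curves and smooth real hypersurfaces are all examples. Let $\M_k^o(\Omega)$ be the set of limits of elements of $\D_k(\Omega)$ whose joint spectrum lies in $\Omega$. Let $\Z_k$ be the set of commuting tuples some linear combination of which is similar to a single $k\times k$ Jordan block. Niemiec's criteria for open subsets of $\C$ and of $\R$ are two cases of the next result.

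\begin{Thm}\label{thm:cr}
For $k\ge3$, a CR submanifold $\Omega\subset\C^d$ and $f\colon\Omega\to\C$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\fop$ is continuous on $\D_k(\Omega)$;
\item $\fop$ has a continuous extension to $\M_k^o(\Omega)\setminus\Z_k$;
\item $f$ is a CR function of class $C^{k-2,1}$.
\end{enumerate}
\end{Thm}

Since $\D_k(\Omega)$ is not a manifold, we understand smoothness in Whitney's sense. We say that $\fop$ is \emph{of class $C^r$} (or $C^{r,\omega}$) if near each point of $\M_k^o(\Omega)$ it is the restriction of a map of that class defined on an open set of arbitrary, not necessarily commuting, tuples. Our main result is

\begin{Thm}\label{thm:main}
Let $\Omega\subset\C^d$ be a CR submanifold, $f\colon\Omega\to\C$, $k\ge2$, $r\ge0$, and put
\[N=k(r+1)-1.\]
\begin{enumerate}[\upshape(A)]
\item $\fop$ is of class $C^r$ iff $f$ is a CR function of class $C^N$.
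\item Let $\omega$ be any modulus of continuity. Then $\fop$ is of class $C^{r,\omega}$ iff $f$ is a CR function of class $C^N$ and its expression $g$ in each chart satisfies, as $y\to0$ and locally uniformly in $x$,
\begin{align}
\Delta_y^{N+k}g(x)&=O\bigl(|y|^N\omega(|y|^k)\bigr),\label{eq:a}\\
\Delta_y^2\,\partial^\beta g(x)&=O\bigl(\omega(|y|^2)\bigr)\qquad(|\beta|=N).\label{eq:b}
\end{align}
\end{enumerate}
\end{Thm}

For $k\ge3$ neither condition can be dropped (Example~\ref{exm:two}). They correspond to two scales. A perturbation of size $\delta$ can move the eigenvalues of a matrix by $\delta^{1/k}$. But if the spectrum stays real, it can split a $k$-fold eigenvalue only by $\delta^{1/2}$. For H\"older moduli one condition is enough:

\begin{Cor}\label{cor:holder}
In the setting of Theorem~\ref{thm:main}, let $0<\theta<1$. Then $\fop$ is of class $C^{r,\theta}$ iff $f$ is CR and belongs locally to the H\"older--Zygmund class of order $N+k\theta$. Further, $\fop$ is of class $C^{r,1}$ iff $f$ is CR of class $C^{N+k-1,1}$, and this holds iff $\fop$ is continuous on $\D_{k(r+2)}(\Omega)$.
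\end{Cor}

Some parts of these statements have predecessors. For $d=1$, Theorem~\ref{thm:any} is essentially \cite[Theorem~4.3]{nie}, and the case $r=0$ of Theorem~\ref{thm:main}(A) is contained in \cite[Proposition~4.5]{nie}. The link between bounds on diagonalizable tuples and interpolation at $k$ points is familiar from Pick-type theorems; see \cite{hrs}. The number $N$ occurs as a sufficient order of smoothness in Mathias' one-variable chain rule \cite{mat}. For an interval, sufficiency in (A) can also be deduced from Barban\c{c}on's theorem \cite{bar} that a symmetric $C^{kr}$ function of $k$ variables is a $C^r$ function of the elementary symmetric polynomials. We know of no earlier version of (B), even for $\Omega=\R$, nor of Theorems~\ref{thm:cr} and~\ref{thm:main} for $d>1$. We do not characterize higher smoothness on arbitrary sets.

Section~2 proves Theorem~\ref{thm:any}. Section~3 approximates CR functions by holomorphic polynomials. Section~4 splits a function on a finite set into pieces depending on one linear form each. In Section~5 these tools and Fefferman's finiteness theorem yield Theorem~\ref{thm:main}. Section~6 contains the proofs of Theorem~\ref{thm:cr} and Corollary~\ref{cor:holder}, and examples showing that Theorem~\ref{thm:cr} fails for more general sets.

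\subsection*{Notation and terminology}
$\M_k$ is the space of complex $k\times k$ matrices with the operator norm, and $\|X\|^2=\sum_j\|X_j\|^2$ for $X\in\M_k^d$. The joint spectrum of a commuting tuple is $\spc(X)$. For $v\in\C^d$ and $A\in\M_k$ we write $vA=(v_1A,\dots,v_dA)$. Linear forms and polynomials on $\C^d$ are holomorphic, and $\|P\|$ is the Euclidean norm of the coefficients of $P$. Balls $B(a,\rho)$ are closed, $\mathbf 1_K$ is the indicator of $K$, and $\Delta_yg(x)=g(x+y)-g(x)$. We write $u\ls v$ for $u=O(v)$.

A \emph{modulus of continuity} is a nonzero continuous concave nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Thus
\begin{equation}\label{eq:conc}
\omega(t)\le\omega(\delta)(1+t/\delta)\qquad(t,\delta>0),
\end{equation}
and $\delta\ls\omega(\delta)$ for bounded $\delta$. A map is of class $C^{r,\omega}$ if it is $C^r$ in the real sense and its $r$th derivatives locally have modulus of continuity $O(\omega)$. For $\omega(t)=t^\theta$ we write $C^{r,\theta}$.

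\section{Continuity on arbitrary sets}

We first record the standard block diagonalization.

\begin{Lem}\label{lem:block}
Let $X^0$ be a commuting tuple with distinct joint eigenvalues $a^i$ of multiplicities $k_i$, and let $\varepsilon>0$. On a neighbourhood of $X^0$ in $\M_k^d$ there are holomorphic maps $G$ into $GL_k(\C)$ and $B_i$ into $\M_{k_i}^d$ such that $\spc(B_i(X^0))=\{a^i\}$, $\|B_i(X)-a^iI\|<\varepsilon$, and
\[X=G(X)\Bigl(\bigoplus\nolimits_iB_i(X)\Bigr)G(X)^{-1}\quad\text{whenever $X$ is commuting.}\]
\end{Lem}
\begin{proof}
Take a linear form $\ell$ separating the $a^i$. Let $\Pi_i(X)$ be the Riesz projection of $\ell(X)$ for a small disc about $\ell(a^i)$, and put $G_0(X)=\sum_i\Pi_i(X)\Pi_i(X^0)$. Then $G_0(X^0)=I$. For commuting $X$, the tuple $G_0(X)^{-1}XG_0(X)$ commutes with each $\Pi_i(X^0)$. In the range of $\Pi_i(X^0)$ choose a basis in which $X^0$ is triangular with small off-diagonal entries, and let $B_i(X)$ be the corresponding diagonal block of $G_0(X)^{-1}XG_0(X)$.
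\end{proof}

For $X\in\D_k(\Omega)$ near $X^0\in\M_k^o(\Omega)$ we get
\begin{equation}\label{eq:block}
f[X]=G(X)\Bigl(\bigoplus\nolimits_if[B_i(X)]\Bigr)G(X)^{-1}.
\end{equation}
Moreover, $f[B_i(X)]$ is a corner of $f[B_i(X)\oplus a^iI_{k-k_i}]$. Hence $\fop$ is of class $C^r$ or $C^{r,\omega}$ as soon as it is so near the scalar tuples $aI$, $a\in\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Clearly (iii)$\Rightarrow$(ii)$\Rightarrow$(i).

(i)$\Rightarrow$(iv). Suppose $\|f[X]\|\le M$ when $\|X-aI\|\le\varepsilon$. Put $\theta=\varepsilon/(dk2^k)$ and $u=(z-a)/\theta$. Let $S=\{z^1,\dots,z^k\}\subset\Omega\cap B(a,\theta)$, with repetitions allowed. The monomials $u^\alpha$, $|\alpha|<k$, span $\C^S$. Select from them a basis whose matrix of values on $S$ has determinant of the largest modulus. By Cramer's rule, every monomial of degree less than $k$ has coordinates of modulus at most $1$ in this basis. Since $\prod_{j=1}^k(u_{i_j}-u_{i_j}(z^j))$ vanishes on $S$, every monomial of degree $k$ has coordinates of modulus at most $2^k$. So multiplication by $u_j$ has a matrix of norm at most $k2^k$.

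Let $X$ be the tuple of matrices of multiplication by $z_1,\dots,z_d$, completed to size $k$ by a block $z^1I$. Then $X\in\D_k(\Omega)$ and $\|X-aI\|\le\varepsilon$. The first block of $f[X]$ is multiplication by $f$. Applying it to the constant $1$ shows that the coordinates of $f|_S$ are at most $M\sqrt k$ in modulus. This proves (iv).

(iv)$\Rightarrow$(iii). Put $\delta=\|X-X^0\|$ and apply Lemma~\ref{lem:block}. As $X^0$ is diagonalizable, $B:=B_i(X)=a^iI+O(\delta)$. Take $z\in\spc(B)$, so that $|z-a^i|\ls\delta$, and a polynomial $P$ of degree less than $k$ and norm $O(1)$ which equals $f$ on $\spc(B)$. Then $f[B]=P(B)=f(z)I+O(\delta)$. Condition (iv) for $\{z,a^i\}$ gives $f(z)=f(a^i)+O(\delta)$. Now use \eqref{eq:block}.
\end{proof}

\section{Approximation of CR functions}

A CR submanifold is \emph{generic} if $T_a+iT_a=\C^d$ for all $a$. In proving that $\fop$ is regular near a tuple with spectrum $\{a^0\}$, we may assume this. Indeed, let $\pi$ be a complex linear projection onto $T_{a^0}+iT_{a^0}$. Since $\dim(T_a+iT_a)$ is constant, $\pi$ is injective on $T_a+iT_a$ for $a$ near $a^0$. So $\pi$ maps a neighbourhood of $a^0$ in $\Omega$ diffeomorphically onto a generic submanifold of its range, and maps $H_a$ onto $H_{\pi a}$. Locally $f=\tilde f\circ\pi$, where $\tilde f$ is CR when $f$ is, and $f[X]=\tilde f[\pi X]$.

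In this section and the next, $\Omega$ is generic of dimension $n=d+p$, where $p=\dim_\C H_a$. We fix $a^0\in\Omega$ and a chart $\phi$ from an open subset of $\R^n$ onto a neighbourhood of $a^0$, and put $g=f\circ\phi$. Points $a=\phi(x)$ lie in a sufficiently small neighbourhood of $a^0$, and radii do not exceed a sufficiently small $\rho_*\le1$. Implied constants are independent of these points and radii.

We use the usual local frame (see \cite[Chapters~I--II]{bch}). Choose smooth functions $u_1,\dots,u_p$ such that $dz_1,\dots,dz_d,du_1,\dots,du_p$ is a basis of the complexified cotangent space. Let $M_1,\dots,M_d,L_1,\dots,L_p$ be the dual vector fields. They commute, $M^\alpha P=\partial^\alpha P$ for polynomials $P$, and $f$ is CR iff all $L_jf$ vanish. A $C^m$ function $F$ on $\Omega$ has the same $m$-jet at $a$ as
\begin{equation}\label{eq:taylor}
\sum_{|\alpha|+|\beta|\le m}\frac{M^\alpha L^\beta F(a)}{\alpha!\,\beta!}(z-a)^\alpha(u-u(a))^\beta.
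\end{equation}
Let $J_a^mF$ be the part of this sum with $\beta=0$. It is a holomorphic polynomial, and it is the whole sum if $F$ is CR.

\begin{Lem}\label{lem:remez}
For polynomials $P$ of bounded degree, $|\partial^\alpha P(a)|\ls\rho^{-|\alpha|}\sup_{\Omega\cap B(a,\rho)}|P|$.
\end{Lem}
\begin{proof}
Otherwise there are counterexamples with $a\to a^0$, $\rho\to0$ and constants tending to infinity. Normalize the polynomials $P(a+\rho\,\cdot)$ and pass to a limit. We get a nonzero polynomial vanishing on an open subset of $T_{a^0}$, which is impossible since $T_{a^0}+iT_{a^0}=\C^d$.
\end{proof}

\begin{Def}
A family $(U_\rho)_{0<\rho\le\rho_*}$ of polynomials of degree less than $N+k$, in real or complex variables, is a \emph{chain at $x$} if $\|U_{\rho_*}\|\ls1$ and
\[|\partial^\alpha(U_t-U_{t'})(x)|\ls t^{N-|\alpha|}\omega(t^k)\qquad(t/2\le t'\le t).\]
\end{Def}

\begin{Lem}\label{lem:chain}
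For a chain at $x$, for $\rho\le R$, $|\alpha|=m$ and every $\delta>0$,
\begin{equation}\label{eq:chain}
|\partial^\alpha(U_\rho-U_R)(x)|\ls
\begin{cases}
R^{N-m}\omega(R^k),&m<N,\\
\omega(\delta)\bigl(\log(2R/\rho)+R^k/\delta\bigr),&m=N,\\
\omega(\delta)\bigl(\rho^{N-m}+R^{N+k-m}/\delta\bigr),&N<m<N+k.
\end{cases}
\end{equation}
Moreover, $\|U_\rho\|\ls\omega(\rho^k)/\rho^k$. For fixed $c$, the derivatives of $U_\rho$ of order at most $N+2$ are $O(\omega(\rho^2)/\rho^2)$ on $B(x,c\rho)$.
\end{Lem}
\begin{proof}
To get \eqref{eq:chain}, sum $t^{N-m}\omega(t^k)$ over the numbers $t=2^{-j}R$ in $[\rho,R]$, using \eqref{eq:conc} when $m\ge N$. Taking $R=\rho_*$ gives, for $\delta\le1$,
\[|\partial^\alpha U_\rho(x)|\ls\omega(\delta)\bigl(\rho^{-\max(m-N,1)}+1/\delta\bigr).\]
The two remaining claims follow by Taylor's formula, with $\delta=\rho^k$ and $\delta=\rho^2$ respectively.
\end{proof}

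Put $\eta(\rho)=\rho^N\omega(\rho^k)$. By the Whitney--Brudnyi inequality \cite{bru}, a continuous function $g$ on a ball in $\R^n$ differs from some polynomial of degree less than $m$ by at most $C(m,n)\sup|\Delta_y^mg|$. Here the supremum is over the differences defined within the ball. So if $g$ is continuous and satisfies \eqref{eq:a}, then for fixed $c$ there are polynomials $U_{x,\rho}$ on $\R^n$ of degree less than $N+k$ with
\begin{equation}\label{eq:bru}
|g-U_{x,\rho}|\ls\eta(\rho)\quad\text{on }B(x,c\rho).
\end{equation}
By equivalence of norms and scaling, they form a chain at $x$.

\begin{Lem}\label{lem:approx}
If $f$ is CR and \eqref{eq:a} holds, there are holomorphic polynomials $P_{a,\rho}$, forming a chain at $a$, such that
\begin{equation}\label{eq:approx}
P_{a,\rho}(a)=f(a),\qquad|f-P_{a,\rho}|\ls\eta(\rho)\quad\text{on }\Omega\cap B(a,2\rho).
\end{equation}
\end{Lem}
\begin{proof}
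Identify $\Omega$ with the chart, take $c$ large and let $U=U_{x,\rho}$. Since $L_jg=0$, integration by parts and \eqref{eq:bru} give
\[\int(L_jU)(x+\rho y)\psi(y)\,dy=O(\eta(\rho)/\rho)\]
for each fixed test function $\psi$ on the unit ball. By Lemma~\ref{lem:chain}, $\|U\|\ls\eta(\rho)\rho^{-N-k}$. Hence $L_jU$ differs on $B(x,\rho)$ from its Taylor polynomial of degree $N+k-2$ by $O(\eta(\rho)/\rho)$. Choosing test functions dual to the monomials, we obtain $|\partial^\gamma L_jU(x)|\ls\eta(\rho)\rho^{-1-|\gamma|}$ for $|\gamma|\le N+k-2$.

Now apply \eqref{eq:taylor} to $U$ with $m=N+k-1$. On $\Omega\cap B(a,2\rho)$ the terms with $\beta\ne0$ are $O(\eta(\rho))$, and so is the remainder. Thus $J_a^{N+k-1}U$, with its constant term replaced by $f(a)$, satisfies \eqref{eq:approx}. These polynomials form a chain by Lemma~\ref{lem:remez}.
\end{proof}

In degree exactly $N$, estimate \eqref{eq:chain} loses a logarithm. The next lemma is what will allow us to remove it.

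\begin{Lem}\label{lem:top}
Let $f$ be CR of class $C^N$ and satisfy \eqref{eq:a} and \eqref{eq:b}. For $\rho\le R$, let $Q$ be the homogeneous part of degree $N$ of $(P_{a,\rho}-P_{a,R})(a+\cdot)$. Then
\begin{align}
\|Q\|&\ls\omega(\sigma^2)+\omega(R^k)\log(2R/\sigma)&&(0<\sigma\le R),\label{eq:top1}\\
|Q(v)|&\ls\omega(R^k)&&(v\in H_a,\ |v|=1).\label{eq:top2}
\end{align}
\end{Lem}
\begin{proof}
For $|\alpha|\le N$ put $e_\alpha(a,\rho)=M^\alpha(f-P_{a,\rho})(a)$. On $\Omega\cap B(a,\rho)$ we have $J_a^Nf-P_{a,\rho}=o(\rho^N)$. So $e_\alpha(a,\rho)\to0$ as $\rho\to0$, by Lemma~\ref{lem:remez}. Then \eqref{eq:chain} gives
\begin{equation}\label{eq:low}
|e_\alpha(a,\rho)|\ls\rho\,\omega(\rho^k)\qquad(|\alpha|<N).
\end{equation}
Let $F=(f-P_{a,\rho})\circ\phi$ and $|\beta|=N$. By \eqref{eq:b} and Lemma~\ref{lem:chain}, the second differences of $\partial^\beta F$ within $B(x,\rho)$ are $O(\omega(\rho^2))$. So for a fixed even test function $\psi$ with integral $1$ and small support,
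\[\partial^\beta F(x)=\int\partial^\beta F(x+\rho y)\psi(y)\,dy+O(\omega(\rho^2)).\]
The integral is $O(\omega(\rho^k))$, by integration by parts and \eqref{eq:approx}. The derivatives of $F$ at $x$ of order less than $N$ are bounded combinations of the numbers in \eqref{eq:low}. Hence $|e_\alpha(a,\rho)|\ls\omega(\rho^2)$ for $|\alpha|=N$. Using this at the radius $\sigma$, together with \eqref{eq:chain}, we get
\begin{equation}\label{eq:high}
|e_\alpha(a,\rho)|\ls\omega(\sigma^2)+\omega(\rho^k)\log(2\rho/\sigma)\qquad(|\alpha|=N,\ \sigma\le\rho).
\end{equation}
The coefficients of $Q$ are $(e_\alpha(a,R)-e_\alpha(a,\rho))/\alpha!$, so \eqref{eq:top1} follows. (If $\rho<\sigma$, use $|e_\alpha(a,\rho)|\ls\omega(\rho^2)\le\omega(\sigma^2)$.)

For \eqref{eq:top2}, let $M_v=\sum v_jM_j$ and $G=M_v^{N-1}(f-P_{a,\rho})$, which is a CR function of class $C^1$. It suffices to show that $dG_a(v)=M_v^N(f-P_{a,\rho})(a)$ is $O(\omega(\rho^k))$, and to use this for both radii. For $b\in\Omega\cap B(a,\rho)$, the polynomial $P_{b,\rho}-P_{a,\rho}$ is $O(\eta(\rho))$ on $\Omega\cap B(b,\rho)$. Lemma~\ref{lem:remez}, \eqref{eq:low}, and \eqref{eq:high} with $\sigma=\rho^{k/2}$ therefore give
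\[|G(b)|\ls\rho\,\omega(\rho^k),\qquad|dG_b|\ls\omega(\rho^k)\log(2/\rho).\]
Define $\gamma(\zeta)=\phi(x+d\phi_x^{-1}(\zeta v))$ for complex $|\zeta|\le c\rho$, with $c$ small. Then $\bar\partial\gamma(\zeta)=O(|\zeta|)$. Since $G$ is CR, $|\bar\partial(G\circ\gamma)(\zeta)|\ls|\zeta|\sup|dG|$. Green's formula on an annulus whose inner radius tends to $0$ yields
\[dG_a(v)=\frac1{2\pi i}\oint_{|\zeta|=c\rho}\frac{G\circ\gamma}{\zeta^2}\,d\zeta-\frac1\pi\iint_{|\zeta|<c\rho}\frac{\bar\partial(G\circ\gamma)}{\zeta^2}.\]
The right side is $O(\rho^{-1}\sup|G|+\rho\sup|dG|)=O(\omega(\rho^k))$.
\end{proof}

\section{Clusters of eigenvalues}

Fix integers $s$ and $m_0$, and let $S\subset\Omega$ be a nonempty set of at most $s$ points close to $a^0$, with $\diam S\le\rho_*$. The constants below may depend on $s$ and $m_0$, but not on $S$.

\begin{Lem}\label{lem:forms}
There are a constant $\Lambda\ge4$ and a bounded number of unit linear forms $\ell_\nu$, depending on $S$, with the following properties. First, $|\ell_\nu(z-z')|\ge4|z-z'|/\Lambda$ for $z,z'\in S$. Second, each homogeneous polynomial $Q$ of degree $m\le m_0$ equals $\sum_\nu\kappa_\nu\ell_\nu^m$ with $|\kappa_\nu|\ls\|Q\|$.
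\end{Lem}
\begin{proof}
Fix finitely many unit forms whose $m$th powers span the homogeneous polynomials of degree $m$, for each $m\le m_0$. The second property holds uniformly for all perturbations of them within small caps of the unit sphere. For $v\ne0$, the measure of the set of unit forms with $|\ell(v)|<4|v|/\Lambda$ tends to $0$ as $\Lambda\to\infty$, uniformly in $v$. For large $\Lambda$, no $s^2$ such sets cover a cap.
\end{proof}

\begin{Def}
A \emph{cluster} is a quadruple $(K,a,\rho,R)$ with $a\in K\subset S$, $0<\rho\le R\le\rho_*$, $\diam K\le\rho$ and $\dist(K,S\setminus K)\ge\Lambda R$.
\end{Def}

\begin{Lem}\label{lem:split}
Suppose that polynomials $P_{a,\rho}$ of degree at most $m_0$ satisfy \eqref{eq:approx} for a nondecreasing function $\eta$ with $\eta(2t)\ls\eta(t)$. Then on $S$
\begin{equation}\label{eq:split}
f=P_{b,\rho_*}+\sum\mathbf 1_K\cdot(P_{a,\rho}-P_{a,R}+E).
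\end{equation}
Here $b\in S$, the sum runs over at most $2s$ clusters $(K,a,\rho,R)$, and each $E$ is a polynomial of degree at most $m_0$ with $|\partial^\alpha E(a)|\ls\eta(R)R^{-|\alpha|}$. In each term, $E=0$ or $R\le\diam S$.
\end{Lem}
\begin{proof}
We build a tree of clusters, starting with $K=S$, $R=\rho_*$ and $E=0$. Given $K$ and $R$, pick $a\in K$; at the first step call this point $b$. If $K$ is a singleton, put $\rho=R$ and stop. Otherwise put $\rho=\diam K$. Among the numbers $\rho\Lambda^{-j}$, $1\le j\le s^2$, there is one, say $R'$, such that no distance in $K$ lies in $(R',\Lambda R')$. Then $|z-z'|\le R'$ is an equivalence relation on $K$ with at least two classes. These classes, with outer radius $R'$, are the children of $K$, and they satisfy the separation condition.

To a child with base point $a'$ assign $E=P_{a',R'}-P_{a,\rho}$. This polynomial is $O(\eta(\rho))=O(\eta(R'))$ on $\Omega\cap B(a',R')$, so Lemma~\ref{lem:remez} gives the required bounds. At $z\in S$ the right side of \eqref{eq:split} telescopes along the branch ending in $\{z\}$ to $P_{z,\rho}(z)=f(z)$.
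\end{proof}

Fix a cluster, a form $\ell=\ell_\nu$ and $m\le m_0$, and write $A=\ell(X-aI)$. Let $\B$ be a fixed ball in $\M_k^d$. In a neighbourhood of each point of $\D_k(S)$ define
\begin{equation}\label{eq:Phi}
\Phi_{\ell,m}(X)=\frac1{2\pi i}\oint_{|\zeta|=2t}\zeta^m(\zeta I-A)^{-1}\,d\zeta\qquad(\rho\le t\le R).
\end{equation}
We have $|\ell(z-a)|\le\rho$ on $K$ and $|\ell(z-a)|\ge4R$ on $S\setminus K$. So these germs do not depend on $t$, and on $\D_k(S)$ their values are those of the calculus of $\mathbf 1_K\cdot\ell(z-a)^m$.

\begin{Lem}\label{lem:contour}
For each $t\in[\rho,R]$ there is a smooth map $F_t$ on $\B$ which has the germ $\Phi_{\ell,m}$ at every point of $\D_k(S)\cap\B$ and satisfies, for each fixed $j$,
\begin{equation}\label{eq:Ft}
\sup_\B\|D^jF_t\|\ls t^{m+1-k(j+1)}.
\end{equation}
If $X\in\D_k(S)\cap\B$ and $\spc(X)\not\subset K$, then also
\begin{equation}\label{eq:gain}
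\|D^j\Phi_{\ell,m}(X)\|\ls(\rho/R)\,\rho^{m+1-k(j+1)}.
\end{equation}
\end{Lem}
\begin{proof}
For $X\in\D_k(S)$ and $|\zeta|=2t$ we have $|\det(\zeta I-A)|\ge t^k$. Fix a smooth function $\psi$ on $\C$ with $\psi(u)=1/u$ for $|u|\ge1/2$. Define $F_t$ by \eqref{eq:Phi}, with the resolvent replaced by
\[t^{-k}\psi\bigl(t^{-k}\det(\zeta I-A)\bigr)\adj(\zeta I-A).\]
Each differentiation costs at most $O(t^{-k})$, which gives \eqref{eq:Ft}. If $\spc(X)\not\subset K$, take $t=\rho$. Then $|\det(\zeta I-A)|\ge\rho^{k-1}R$, so the $j$th derivative of the resolvent is $O((\rho^{k-1}R)^{-j-1})$. This gives \eqref{eq:gain}.
\end{proof}

\section{Smoothness of functional calculus}

We need two extension theorems. The first is due to Whitney and Glaeser \cite{gla}, and the second to Fefferman \cite{fef}; both are also stated in \cite[Section~1]{shv}. For $r=0$ they reduce to McShane's extension formula.

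Suppose that a smooth germ $\Phi_X$ is given at each point $X$ of a set $\mathscr X\subset\R^m$, and let $\Phi_X^r$ be its Taylor polynomial of degree $r$. For distinct $X,Y\in\mathscr X$ and $\delta=\|X-Y\|$, put
\[W(X,Y)=\max_{j\le r}\delta^{j-r}\|D^j(\Phi_Y-\Phi_X^r)(Y)\|.\]
The norm of $C^{r,\omega}(\R^m)$ is the sum of the suprema of the derivatives of order at most $r$ and the $\omega$-H\"older seminorms of those of order $r$.

\begin{Thm}\label{thm:ext}
Fix $m$, $r$ and $\omega$. There are $k^\#$ and $C$ with the following properties.
\begin{enumerate}[\upshape(A)]
\item If $\mathscr X$ is finite, $\|D^j\Phi_X(X)\|\le1$ for $j\le r$, and $W(X,Y)\le\omega(\|X-Y\|)$ for all pairs, then some $F\in C^{r,\omega}(\R^m)$ of norm at most $C$ has the same $r$-jet as $\Phi_X$ at each $X\in\mathscr X$.
\item Let $F_0$ be a function on a subset of $\R^m$. If the restriction of $F_0$ to each set of at most $k^\#$ points has an extension of norm at most $1$ in $C^{r,\omega}(\R^m)$, then $F_0$ has an extension of norm at most $C$.
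\end{enumerate}
\end{Thm}

We apply this to the real and imaginary parts of matrix entries. Two bounds for $W$ will be used. We always have
\begin{equation}\label{eq:W1}
W(X,Y)\ls\max_{j\le r}\delta^{j-r}\bigl(\|D^j\Phi_X(X)\|+\|D^j\Phi_Y(Y)\|\bigr).
\end{equation}
If both germs come from one smooth map $F$ on a ball, Taylor's formula gives
\begin{equation}\label{eq:W2}
W(X,Y)\ls\min\bigl(\sup\|D^rF\|,\ \delta\sup\|D^{r+1}F\|\bigr).
\end{equation}

\begin{Pro}\label{pro:suff}
Let $\Omega$ be a CR submanifold. Suppose that near $a^0\in\Omega$ the function $f$ is CR of class $C^N$ and satisfies \eqref{eq:a} and \eqref{eq:b} in one chart. Then $\fop$ has a $C^{r,\omega}$ extension near $a^0I$.
\end{Pro}
\begin{proof}
We may assume that $\Omega$ is generic. Let $\B$ be a small ball about $a^0I$, and let $\mathscr X\subset\D_k(\Omega)\cap\B$ have at most $k^\#$ elements. By Theorem~\ref{thm:ext}, it suffices to find germs at the points of $\mathscr X$ with values $f[X]$, with bounded derivatives up to order $r$, and with $W(X,Y)\ls\omega(\delta)$, where $\delta=\|X-Y\|$. The constants must be independent of $\mathscr X$.

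Let $S$ be the union of the joint spectra of the tuples in $\mathscr X$. Apply Lemmas~\ref{lem:approx} and~\ref{lem:split}, with $s=kk^\#$ and $m_0=N+k-1$. The conditions on the germs are stable under sums of boundedly many terms, so we may treat the terms of \eqref{eq:split} separately. For $P_{b,\rho_*}$, whose norm is bounded, use this polynomial with any ordering of the variables.

Now fix a cluster $(K,a,\rho,R)$ and translate so that $a=0$. Split $E$ and $P_{a,\rho}-P_{a,R}$ into homogeneous parts. Set aside the part $Q$ of degree $N$ of the latter polynomial. By Lemma~\ref{lem:forms}, the other parts give boundedly many functions $\kappa\mathbf 1_K\ell^m$, for which we use the germs $\kappa\Phi_{\ell,m}$. Note that the exponent in \eqref{eq:Ft} equals $m-N+k(r-j)$.

\smallskip
\emph{Case 1: the terms coming from $E$, and the terms with $m<N$.} Here $|\kappa|\ls R^{N-m}\omega(R^k)$. By \eqref{eq:Ft} with $t=R$, the derivatives up to order $r$ are bounded. By \eqref{eq:W2},
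\[W(X,Y)\ls\omega(R^k)\min(1,\delta/R^k)\le\omega(\delta).\]

\emph{Case 2: the remaining terms with $m>N$.} By \eqref{eq:chain},
\[|\kappa|\ls\omega(\delta)\bigl(\rho^{N-m}+R^{N+k-m}/\delta\bigr)\quad\text{for every }\delta>0.\]
In particular $|\kappa|\rho^{m-N}\ls1$, so the derivatives up to order $r$ are bounded. The germs do not depend on $t$. We may therefore use \eqref{eq:W2} with both $F_\rho$ and $F_R$, and obtain
\[W(X,Y)\ls|\kappa|\min\bigl(\rho^{m-N},\ \delta R^{m-N-k}\bigr)\ls\omega(\delta).\]

\emph{Case 3: the function $\mathbf 1_KQ$.} Put $\kappa=\|Q\|$. By \eqref{eq:top1}, $\kappa\ls\omega(R^2)\ls1$. The middle line of \eqref{eq:chain} gives
\begin{equation}\label{eq:kappa}
\kappa\delta/R^k\ls\omega(\delta)\ \text{ if }\delta\le\rho R^{k-1},\qquad
\kappa\rho/R\ls\omega(\delta)\ \text{ if }\delta\gtrsim\rho R^{k-1}.
\end{equation}
Call $X\in\mathscr X$ \emph{inner} if $\spc(X)\subset K$, and \emph{outer} otherwise. We choose different germs for the two kinds.

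At an outer tuple $Y$ we write $Q=\sum\kappa_\nu\ell_\nu^N$ and use $\Phi_Y=\sum\kappa_\nu\Phi_{\ell_\nu,N}$. By \eqref{eq:gain},
\begin{equation}\label{eq:outer}
\|D^j\Phi_Y(Y)\|\ls\kappa(\rho/R)\rho^{k(r-j)}\qquad(j\le r).
\end{equation}

For inner tuples, choose complex linear coordinates $\xi_1,\dots,\xi_d$, with transition matrices bounded uniformly in $a$, such that
\[H_a=\{\xi_i=0\text{ for }i>p\},\qquad T_a=\{\IM\xi_i=0\text{ for }i>p\}.\]
Write $Q$ as a sum of monomials $c\,\xi_{i_1}\cdots\xi_{i_N}$ with $i_1\ge\dots\ge i_N$. Always $|c|\ls\kappa$. If $i_1\le p$, then $|c|\ls\omega(R^k)$ by \eqref{eq:top2}. Let $\Psi$ be the noncommutative polynomial obtained by substituting matrices in this order. We use its germ at every inner tuple.

An inner tuple $X$ is unitarily equivalent to a bounded upper triangular tuple with diagonal entries $O(\rho)$. A product of $k$ strictly upper triangular matrices vanishes. So a product of $m$ factors $\xi_i(X)$ has norm $O(\rho^{\max(m-k+1,0)})$. Each term of $D^j\Psi(X)$ contains $j+1$ such products, separated by the increments. Their lengths $l_0,\dots,l_j$ add up to $N-j$, and hence $\sum_i(l_i-k+1)=k(r-j)$. Therefore
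\begin{equation}\label{eq:inner}
\|D^j\Psi(X)\|\ls\kappa\rho^{k(r-j)}\qquad(j\le r).
\end{equation}
For $j=r$, either some $l_i\ge k$, which gains a factor $\rho$, or all $l_i$ equal $k-1$. Looking at the first product in the latter case, we find
\begin{equation}\label{eq:innertop}
\|D^r\Psi(X)\|\ls\omega(R^k)+\kappa\rho+\kappa\mu(X),\qquad
\mu(X):=\max_{i_1>p}\|\xi_{i_1}(X)\cdots\xi_{i_{k-1}}(X)\|,
\end{equation}
where $\mu=0$ if $p=d$. By \eqref{eq:outer} and \eqref{eq:inner}, all derivatives up to order $r$ are bounded. It remains to estimate $W$.

If both tuples are inner, \eqref{eq:W2} gives $W\ls\kappa\delta\ls\omega(\delta)$. Suppose both are outer. When $\delta\le\rho R^{k-1}$, we use \eqref{eq:W2} and \eqref{eq:Ft} with $t=R$ to get $W\ls\kappa\delta/R^k$. Otherwise $\delta\ge\rho^k$, and \eqref{eq:W1} with \eqref{eq:outer} gives $W\ls\kappa\rho/R$. In both situations \eqref{eq:kappa} applies.

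Finally, let $X$ be inner and $Y$ outer. Take $y\in\spc(Y)$ of the largest modulus $\tau$, so that $\tau\ge4R$. Take a unit form $\ell$ with $\ell(y)=\tau$. Then $\det(\tau I-\ell(Y))=0$, whereas $|\det(\tau I-\ell(X))|\ge(\tau/2)^k$. Thus
\[R^k\le\tau^k\ls\delta,\]
and so $\kappa\rho/R\ls\omega(\delta)$ by \eqref{eq:kappa}. In view of \eqref{eq:W1} and \eqref{eq:outer}--\eqref{eq:innertop}, both $W(X,Y)$ and $W(Y,X)$ are $O(\omega(\delta)+\kappa\mu(X))$. If $\delta\ge R^2$ we are done, because $\kappa\ls\omega(R^2)$.

So let $\delta<R^2$. Then $|\tr\ell(Y)|/k\le\rho+\delta\le\tau/2$. Hence some $y'\in\spc(Y)$ satisfies $|\ell(y-y')|\ge\tau/2$. Let $y,y',y^2,\dots,y^{k-1}$ be the joint eigenvalues of $Y$ with multiplicities. Fix indices $i_1,\dots,i_{k-1}$ with $i_1>p$, and put $w=\xi_{i_1}$. Since $w$ is real on $T_a$, we have $\IM w(z)=O(|z|^2)$ on $S$. Summing over the joint eigenvalues of $Y$ gives
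\[\sum|w(z)|^2=\RE\tr\bigl(w(Y)^2\bigr)+2\sum(\IM w(z))^2\ls\rho^2+\delta+\tau^4.\]
Consequently $\lambda=w(y-y')/\ell(y-y')$ satisfies $|\lambda|\ls(\rho+\sqrt\delta)/R+\tau$. The polynomial
\[\bigl(w(z-y)-\lambda\ell(z-y)\bigr)\prod_{j=2}^{k-1}\xi_{i_j}(z-y^j)\]
vanishes on $\spc(Y)$, so it annihilates the diagonalizable tuple $Y$. It differs from $\xi_{i_1}\cdots\xi_{i_{k-1}}$ by a polynomial of norm $O(|\lambda|+\tau)$. It follows that
\[\mu(X)\ls\mu(Y)+\delta\ls\rho/R+\sqrt\delta/R+\delta^{1/k}.\]
We already know that $\kappa\rho/R\ls\omega(\delta)$. Also, \eqref{eq:top1} with $\sigma=\sqrt\delta$ gives $\kappa\ls\omega(\delta)\log(2R/\sqrt\delta)$. This logarithm is absorbed by each of the factors $\sqrt\delta/R$ and $\delta^{1/k}$. Thus $\kappa\mu(X)\ls\omega(\delta)$, as required.
\end{proof}

For the converse we read divided differences off a corner of $f[X]$, as is done in \cite{nie}. We use companion matrices in place of bidiagonal ones.

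\begin{Pro}\label{pro:nec}
Let $\Omega$ be a CR submanifold, and suppose that $\fop$ has a $C^{r,\omega}$ extension $F$ near $a^0I$. Then near $a^0$ the function $f$ is CR of class $C^N$ and satisfies \eqref{eq:a} and \eqref{eq:b} in every chart.
\end{Pro}
\begin{proof}
Let $\phi$ be a chart with $\phi(0)=a^0$, and let $g=f\circ\phi$. This function is continuous near $0$, since $F(aI)=f(a)I$. The domain of $\phi$ is a CR submanifold of $\C^n$ on which all $C^1$ functions are CR. By Proposition~\ref{pro:suff}, the calculus of each coordinate of $\phi$ has a $C^{r+1}$ extension near $0$. Since $g[A]=f[\phi[A]]$, composing with $F$ gives a $C^{r,\omega}$ map $G$ near $0\in\M_k^n$ with $G(A)=g[A]$ on $\D_k(\R^n)$.

For a monic polynomial $q$ of degree $k$, let $A_q$ be the matrix of multiplication by $t$ in $\C[t]/(q)$, in the basis $1,t,\dots,t^{k-1}$. For $x,v\in\R^n$ with $|x|,|v|\le\varepsilon$, where $\varepsilon$ is small, let $\Theta_{x,v}(q)$ be the bottom left entry of $G(xI+vA_q)$. On the ball $\|q-t^k\|\le1$ these are $C^{r,\omega}$ functions of $q$, uniformly in $x$ and $v$. If $q$ has simple real roots, Lagrange's formula shows that
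\[\Theta_{x,v}(q)=\sum_{q(t)=0}\frac{g(x+tv)}{q'(t)}.\]

Fix a monic $q$ of degree $k$ with simple real roots of sum zero. Fix distinct reals $s_0,\dots,s_{r+1}$ so small that each $q-s_i$ has $k$ simple real roots. Put $q_h(t)=h^kq(t/h)$ for small $h>0$. For $m\in\{r,r+1\}$, let $\tau_0,\dots,\tau_{k(m+1)-1}$ be the roots of $\prod_{i=0}^m(q-s_i)$, and let $1/c_{m,j}$ be the derivative of this product at $\tau_j$. At a root of $q-s_i$ that derivative equals $q'\cdot\prod_{l\ne i}(s_i-s_l)$. Hence the divided difference of $s\mapsto\Theta_{x,v}(q_h-s)$ at the nodes $h^ks_0,\dots,h^ks_m$ equals
\begin{equation}\label{eq:dd}
h^{1-k(m+1)}\sum_jc_{m,j}\,g(x+h\tau_jv).
\end{equation}
This is the divided difference of $t\mapsto g(x+tv)$ at the nodes $h\tau_j$.

For $m=r+1$, the quantity \eqref{eq:dd} is $O(\omega(h^k)/h^k)$. Taking $|v|=\varepsilon$ and $y=hv$, we get
\[\Sigma(x,y):=\sum_{j=0}^{N+k}c_{r+1,j}\,g(x+\tau_jy)=O(\eta(|y|)).\]
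We now use a classical device from the theory of functional equations. For $1\le j\le N+k$, apply to $\Sigma$ the difference along the vector $(-\tau_ju,u)/(\tau_0-\tau_j)$, where $u\in\R^n$. It kills the $j$th summand and acts on the zeroth as $\Delta_u$. After all these differences, evaluation at $y=0$ gives $\Delta_u^{N+k}g(x)=O(\eta(|u|))$. This is \eqref{eq:a}.

Next take $m=r$. The roots of $q$ have sum zero, so $\|q_h-s-t^k\|\ls h^2$ for $|s|\ls h^k$. A divided difference of order $r$ is an average of the $r$th derivative, divided by $r!$. Thus
\begin{equation}\label{eq:limit}
h^{-N}\sum_{j=0}^Nc_{r,j}\,g(x+h\tau_jv)=\frac1{r!}\frac{d^r}{ds^r}\Theta_{x,v}(t^k-s)\Big|_{s=0}+O(\omega(h^2)).
\end{equation}
The first term on the right is continuous in $x$. As $h\to0$, the left side tends to $\partial_v^Ng/N!$ in the sense of distributions. The operators $\partial_v^N$ span the derivatives of order $N$, so $g\in C^N$ and that first term is $\partial_v^Ng(x)/N!$.

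Apply $\Delta_y^2$, with $|y|=h$, to \eqref{eq:limit}. On the left replace $g$ by the polynomial $U_{x,h}$ from \eqref{eq:bru}, with $c$ large. The error is $O(\omega(h^k))$. What remains is a divided difference of order $N$ of $\Delta_y^2U_{x,h}$ along a line, which is $O(\omega(h^2))$ by Lemma~\ref{lem:chain}. This proves \eqref{eq:b}.

Finally, let $a$ be near $a^0$, let $v\in H_a$ be small, and let $\lambda\in\{1,i\}$. Choose a curve $\gamma$ in $\Omega$ with $\gamma(0)=a$ and $\gamma'(0)=\lambda v$. With $E_{ij}$ denoting matrix units, $\Pi_t=E_{11}+(\lambda t)^{-1}E_{21}$ is idempotent. So $X(t)=aI+(\gamma(t)-a)\Pi_t$ belongs to $\D_k(\Omega)$. As $t\to0$,
\[X(t)\to aI+vE_{21},\qquad f[X(t)]\to f(a)I+\lambda^{-1}df_a(\lambda v)E_{21}.\]
By continuity of $F$, the last limit does not depend on $\lambda$. Hence $f$ is CR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (B) follows from the two propositions and the remark after \eqref{eq:block}. Part (A) is also local. A $C^r$ map is of class $C^{r,\omega}$ on a small ball for some $\omega$, so Proposition~\ref{pro:nec} gives necessity. Conversely, near a given point the $N$th derivatives of $g\in C^N$ have some modulus of continuity $\omega_0$. Then \eqref{eq:a} and \eqref{eq:b} hold there with $\omega(t)=\omega_0(t^{1/k})$, and Proposition~\ref{pro:suff} applies.
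\end{proof}

\section{Continuity on CR submanifolds}

Recall that a continuous function $g$ satisfies $\Delta_y^mg=O(|y|^m)$ locally iff $g\in C^{m-1,1}$. Indeed, both conditions say that the distributions $\partial_v^mg$ are locally bounded.

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
The implication (ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii). By Theorem~\ref{thm:any}, $f$ agrees at the points $\phi(x+jy)$, $0\le j<k$, with a polynomial $P$ of locally bounded norm. So
\[\Delta_y^{k-1}g(x)=\Delta_y^{k-1}(P\circ\phi)(x)=O(|y|^{k-1}),\]
and $f\in C^{k-2,1}\subset C^1$. Let $v_1,v_2\in T_a$ be the velocities at $0$ of curves $\gamma_1,\gamma_2$ in $\Omega$ starting at $a$. Interpolate $f$ at $a,\gamma_1(t),\gamma_2(t)$ by polynomials of bounded norm, and let $t\to0$ along a subsequence. We get a polynomial $P$, with norm bounded locally uniformly in $a$, such that
\begin{equation}\label{eq:three}
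df_a(v_1)=dP_a(v_1),\qquad df_a(v_2)=dP_a(v_2).
\end{equation}
Taking $v_1\in H_a$ and $v_2=iv_1$ shows that $f$ is CR.

(iii)$\Rightarrow$(ii). It suffices to show that $f[X]$ has a limit as $X\in\D_k(\Omega)$ tends to $X^0\in\M_k^o(\Omega)\setminus\Z_k$. If $\spc(X^0)$ has several points, all blocks in \eqref{eq:block} have size at most $k-1$. Since $f\in C^{k-2}$, Theorem~\ref{thm:main}(A) with $r=0$ and size $k-1$ gives the limit.

Let $\spc(X^0)=\{a^0\}$. We may assume that $\Omega$ is generic. The polynomials $P_{a,\rho}=J_a^{k-2}f$ satisfy \eqref{eq:approx} with $\eta(\rho)=\rho^{k-1}$ and do not depend on $\rho$. Apply Lemmas~\ref{lem:split} and~\ref{lem:forms} to $S=\spc(X)$. They express $f[X]-(J_b^{k-2}f)(X)$ as a sum of boundedly many terms $\kappa\Phi_{\ell,m}(X)$, with $|\kappa|\ls R^{k-1-m}$ and $R\le\diam S$. By \eqref{eq:Phi} with $t=R$,
\[\|\kappa\Phi_{\ell,m}(X)\|\ls\max_{|\zeta|=2R}\|\adj(\zeta I-\ell(X-aI))\|.\]
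As $X\to X^0$, we have $R\to0$ and $a,b\to a^0$. The matrix $A^0=\ell(X^0-a^0I)$ is nilpotent and is not similar to a single Jordan block. So $\adj(-A^0)=(A^0)^{k-1}=0$ for every $\ell$. The maximum above therefore tends to $0$, uniformly in the unit form $\ell$. Thus $f[X]\to(J_{a^0}^{k-2}f)(X^0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Take $\omega(t)=t^\theta$. For $\theta<1$, condition \eqref{eq:a} is the usual description by differences of the H\"older--Zygmund class of order $N+k\theta$ (see \cite{tri}). The $N$th derivatives of a function in this class are continuous and have H\"older--Zygmund order $k\theta\ge2\theta$, so \eqref{eq:b} follows. For $\theta=1$, condition \eqref{eq:a} means that $g\in C^{N+k-1,1}$, which again implies \eqref{eq:b}. The last claim follows from Theorem~\ref{thm:cr}, since $N+k-1=k(r+2)-2$.
\end{proof}

\begin{Exm}\label{exm:two}
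Conditions \eqref{eq:a} and \eqref{eq:b} are independent for $k\ge3$, even among $C^N$ functions on $\R$. For $\omega(t)=t$ they mean $C^{N+k-1,1}$ and $C^{N+1,1}$ respectively, so \eqref{eq:b} does not imply \eqref{eq:a}. Conversely, let $\omega(t)=\log^{-2}(1/t)$ for small $t$, and let
\[f(x)=\sum_{j\ge1}j^{-2}2^{-jN}e^{i2^jx}.\]
Then $f\in C^N$ and
\[|\Delta_y^{N+k}f|\ls\sum_jj^{-2}2^{-jN}\min(1,2^j|y|)^{N+k}\ls|y|^N\omega(|y|^k).\]
However, $|\Delta_y^2f^{(N)}(-y)|=4\sum_jj^{-2}\sin^2(2^{j-1}y)$. The mean of this over $0<y<h$ is at least a constant times $1/\log(1/h)$, so \eqref{eq:b} fails.
\end{Exm}

\begin{Exm}
Theorem~\ref{thm:cr} needs $\dim H_a$ to be constant. Let $\Omega=\{(z,w)\in\C^2: w=\bar z^3\}$ and $f=\bar z^2$. Then $H_a=0$ for $a\ne0$, and $df_0=0$. So $f$ is smooth and each $df_a$ is complex linear on $H_a$. But for $z\ne0$ the only complex linear extension of $df$ is $2(3\bar z)^{-1}dw$, which is unbounded near $0$. By \eqref{eq:three}, $\fop$ is not continuous on $\D_k(\Omega)$ for any $k\ge3$.
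\end{Exm}

\begin{Exm}
For $d=1$, the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:cr} holds on every set \cite[Theorem~4.3]{nie}. For $d=2$ it does not, so this condition cannot be added to Theorem~\ref{thm:any}. Let $k\ge3$, and put
\[\Omega=\{(x,w): 0\le x\le1,\ w=x^{k-3/2}\},\qquad f=x^{k-3/2+i},\quad f(0)=0.\]
Regard $f$ and $w$ as functions of $x$. Then $|f^{(k-1)}|$ is a constant multiple of $w^{(k-1)}>0$ on $(0,1]$. Hence the ratio $c$ of their divided differences at any $k$ nodes is bounded. At these nodes $f-cw$ agrees with a polynomial in $x$ of degree at most $k-2$. Its norm is bounded, because $f,w\in C^{k-2}[0,1]$. By Theorem~\ref{thm:any}, $\fop$ is continuous on $\D_k(\Omega)$.

Choose positive nodes $\tau_1,\dots,\tau_k$ for which $c\ne0$. Let $X^h$ be the pair of matrices of multiplication by $x$ and $w$ on the functions on $\{h\tau_1,\dots,h\tau_k\}$, in the basis $1,x,\dots,x^{k-2},w$. By homogeneity, as $h\to0$ the pair $X^h$ tends to the pair of multiplications on $\C[x,w]/(x^{k-1},xw,w^2)$. This limit lies in $\M_k^o(\Omega)\setminus\Z_k$. Yet the bottom left entry of $f[X^h]$ is $ch^i$, which has no limit.
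\end{Exm}

\end{document}
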